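\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{assumpA}{Assumption A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\al}{\alpha}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}

\title[Mean field games with controlled jumps]{Mean field games with controlled jumps:
A short existence proof through finite sets of strategies}
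\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Benazzoli, Campi and Di Persio on the existence of
relaxed solutions for mean field games with controlled drift, volatility and jump size,
where coefficients and actions may be unbounded. We first solve the game, by Brouwer's
theorem, when only finitely many strategies are available. The finite intersection
property then provides a law which is optimal against all strategies at once. The proof
needs no truncation of the data, no set-valued fixed point theory and no martingale
measures.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games (MFGs) go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and
Caines \cite{HMC}. They describe the equilibria of a very large population of identical
players, each of whom sees the others only through the distribution of their states.

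The games considered here have jumps. Given a horizon $T>0$ and a flow $(\mu_t)$ of
probability measures on $\R^d$, a player chooses a process $(\al_t)$ with values in an
action space $A$ and steers the state
\[
dX_t=b(t,X_t,\mu_t,\al_t)\,dt+\sigma(t,X_t,\mu_t,\al_t)\,dW_t
+\beta(t,X_{t-},\mu_t,\al_t)\,d\widetilde N_t .
\]
Here $W$ is a Brownian motion and $\widetilde N$ is a compensated Poisson process of
intensity $\lambda(t)$. The player pays the expectation of
$\int_0^Tf(t,X_t,\mu_t,\al_t)\,dt+g(X_T,\mu_T)$. An equilibrium is reached when an optimal
state has law $\mu_t$ at every time $t$. In the relaxed version of the game, actions are
replaced by probability measures on $A$.

Benazzoli, Campi and Di Persio \cite[Theorem 4.1]{BCD} showed that the relaxed game has a
solution under Lipschitz, growth and coercivity conditions. Their proof follows the one
given by Lacker \cite{La} for diffusions, and it has two stages. In the first, the
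coefficients are bounded and $A$ is compact. The correspondence of admissible laws is shown
to be upper and lower hemicontinuous, Berge's theorem is applied, an invariant compact
convex set of laws is built, and the Kakutani--Fan--Glicksberg theorem gives a fixed point.
In the second stage the general data are truncated, and one passes to the limit both in the
equilibria of the truncated games and in their competitors. The same two stages reappear in
the linear programming approach of Liang, Yu and Zhang \cite{LYZ} to reflected
jump-diffusions, and in the recent work \cite{CDZ} on equilibrium refinements. We know of
no proof of the theorem that avoids them.

We prove the theorem in full (Theorem \ref{thm:main}) by a different route, which rests on
three observations.
\begin{itemize}
\item A strategy, understood as a relaxed control together with its driving noises, can be
played against any flow. If the population is split among finitely many strategies, the
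proportions determine the flow through a contraction. Finding an equilibrium is then a
fixed point problem for a continuous map of a simplex, and it does not matter whether the
data are bounded.\smallskip
\item For each strategy $\kappa$, consider the laws which generate their own flow and do at
least as well as $\kappa$ and as one fixed constant action. They form a compact set. By the
first observation, any finitely many of these sets intersect. Hence they all intersect, and
a common point is a solution.\smallskip
\item The symmetric square root of the averaged diffusion matrix inherits the Lipschitz
property of $\sigma$. An ordinary Brownian motion can therefore replace the martingale
measures of \cite{EKM} used in \cite{La,BCD}.
\end{itemize}

Several ingredients come from elsewhere. The relaxed framework and the use of coercivity to
bound the controls are those of \cite{EKNJ,La,BCD}, and our moment, stability and tightness
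estimates are of the same kind as in \cite{La,BCD}. They are all proved below. MFGs
restricted to finitely many strategies were studied by Muller et al.\ \cite{Mu} and by Wang
and Wellman \cite{WW}, for finite state and action spaces and with a view to computation.
The map of the simplex is Nash's \cite{Na}, and the contraction is the usual one for
McKean--Vlasov equations \cite{Sz}. The passage from finite families to all strategies is
modelled on Ky Fan's argument \cite{Fan}. The square root estimate is the inequality of
Araki and Yamagami \cite{AY}, while finite-dimensional Brownian representations of relaxed
controls already appear in \cite[Theorem 2.5]{EKNJ}. What we contribute is the way these
ingredients are combined. No result of \cite{BCD} or \cite{La} is used.

Section \ref{sec:setting} describes the relaxed game and introduces strategies. Section
\ref{sec:finite} treats finitely many strategies and Section \ref{sec:general} proves the
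main theorem. The estimates and the compactness result are in the appendix.

\section{The relaxed game and its strategies}\label{sec:setting}

\subsection{Notation}
Fix real numbers $p'>p\ge1$. Vectors and matrices carry the Euclidean norm $|\cdot|$. We
write $\cP^r(E)$ for the probability measures on $E$ with finite $r$-th moment. The space
$\cP^p(\R^d)$ carries the Wasserstein metric $\cW_p$, and
$|\mu|=(\int|x|^p\mu(dx))^{1/p}$. Let $\cD$ be the space of c\`adl\`ag paths
$x\colon[0,T]\to\R^d$ with the Skorokhod $J_1$ topology \cite[Section 12]{Bi}, and let
$|x|^*_t=\sup_{s\le t}|x_s|$. Time changes fix the endpoints of $[0,T]$, so $x_0$, $x_T$
and $|x|_T^*$ are continuous functions of $x\in\cD$.

A \emph{flow} is a Borel map $\mu\colon[0,T]\to\cP^p(\R^d)$ with $\sup_t|\mu_t|<\infty$.
For flows, $\mu^n\to\mu$ means that $\sup_{n,t}|\mu^n_t|<\infty$ and that
$\cW_p(\mu^n_t,\mu_t)\to0$ for a.e.\ $t$ and for $t=T$.

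\subsection{Assumptions}
The action space $A$ is a nonempty closed subset of a Euclidean space, and we fix a point
$\al_0\in A$. The functions $b,\sigma,\beta,f$ are defined on
$[0,T]\times\R^d\times\cP^p(\R^d)\times A$ and take values in $\R^d$, $\R^{d\times m}$,
$\R^d$ and $\R$. The function $g$ is real valued on $\R^d\times\cP^p(\R^d)$. Set
\[
\rho=\rho(x,\mu,\al)=1+|x|+|\mu|+|\al| .
\]
The following conditions are in force throughout.

\begin{assumpA}
There are constants $c,c_0>0$ such that:
\begin{enumerate}[({A}.1)]
\item the initial law $\chi$ belongs to $\cP^{p'}(\R^d)$;
\item the intensity $\lambda\colon[0,T]\to[0,c]$ is Borel;
\item $b,\sigma,\beta,f,g$ are Borel, and continuous in $(x,\mu,\al)$;
\item $|b|+|\sigma\sigma^\top|+|\beta|\le c\rho$, and each $\psi\in\{b,\sigma,\beta\}$
satisfies
\[
|\psi(t,x,\mu,\al)-\psi(t,y,\nu,\al)|\le c\,(|x-y|+\cW_p(\mu,\nu));
\]
\item $|g(x,\mu)|\le c(1+|x|^p+|\mu|^p)$ and
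\[
c_0|\al|^{p'}-c(1+|x|^p+|\mu|^p)\le f(t,x,\mu,\al)\le c(1+|x|^p+|\mu|^p+|\al|^{p'}).
\]
\end{enumerate}
\end{assumpA}

These conditions follow from Assumption A of \cite{BCD}, which also asks for continuity in
$t$, for $\lambda>0$ and for $f$ to be Lipschitz in $\mu$. The letter $C$ denotes constants
that may change from line to line.

\subsection{Admissible laws and relaxed solutions}
Let $\V$ be the set of measures on $[0,T]\times A$ with Lebesgue measure as first marginal
and with finite $p$-th moment, under the $p$-Wasserstein metric. The space
$\Omega=\V\times\cD$ is Polish. Its coordinates are $(\Gamma,X)$, and $\cF_t$ is generated
by their restrictions to $[0,t]$. For a law $P$ on $\Omega$ put
\[
\mu^P_t=P\circ X_t^{-1},\qquad I_r(P)=\E^P\int_{[0,T]\times A}|\al|^r\,\Gamma(dt,d\al).
\]
Thus $P\in\cP^p(\Omega)$ if and only if $I_p(P)$ and $\E^P(|X|_T^*)^p$ are finite. In that
case $\mu^P$ is right-continuous, and it is a flow. For smooth $\phi$ define
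\[
L\phi(t,x,\mu,\al)=b\cdot D\phi(x)+\tfrac12\tr\big(\sigma\sigma^\top D^2\phi(x)\big)
+\lambda(t)\big[\phi(x+\beta)-\phi(x)-\beta\cdot D\phi(x)\big],
\]
with the coefficients evaluated at $(t,x,\mu,\al)$. By (A.2) and (A.4),
\begin{equation}\label{eq:L}
|L\phi|\le C\,(\|D\phi\|_\infty+\|D^2\phi\|_\infty)\,\rho .
\end{equation}

\begin{definition}
For a flow $\mu$, the set $\cR(\mu)$ of \emph{admissible laws} consists of the
$P\in\cP^p(\Omega)$ such that $P\circ X_0^{-1}=\chi$ and
\[
\cM^{\mu,\phi}_t=\phi(X_t)-\int_{[0,t]\times A}L\phi(s,X_s,\mu_s,\al)\,\Gamma(ds,d\al)
\]
is an $(\cF_t)$-martingale under $P$ for every $\phi\in C_0^\infty(\R^d)$. The cost of such
a law is
\[
J(\mu,P)=\E^P\Big[\int_{[0,T]\times A}f(t,X_t,\mu_t,\al)\,\Gamma(dt,d\al)+g(X_T,\mu_T)\Big].
\]
A \emph{relaxed MFG solution} is a law $P\in\cP^p(\Omega)$ such that $P\in\cR(\mu^P)$ and
$J(\mu^P,P)\le J(\mu^P,Q)$ for all $Q\in\cR(\mu^P)$.
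\end{definition}

The set $\cR(\mu)$ is convex. By (A.5), $J(\mu,P)$ is finite if $I_{p'}(P)<\infty$ and
equals $+\infty$ otherwise. We call $P$ \emph{consistent} if $P\in\cR(\mu^P)$ and
$I_{p'}(P)<\infty$.

\begin{remark}
This is the notion of solution of \cite[Definition 2]{BCD}. There $\mu$ is a law on $\cD$,
but it enters only through its time marginals. The left limits $X_{s-}$ and $\mu_{s-}$
written there differ from $X_s$ and $\mu_s$ at countably many times at most, so the
integrals are the same.
\end{remark}

\subsection{Strategies}
An admissible law is tied to one flow. To compare different flows we keep the control and
the noises, and let the state respond.

\begin{definition}
A \emph{strategy} $\kappa$ is a filtered probability space, satisfying the usual
conditions, which carries:
\begin{enumerate}
\item a random variable $\xi$ of law $\chi$, measurable at time $0$, and a $d$-dimensional
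Brownian motion $W$ of the filtration;
\item a predictable $\cP^{p'}(A)$-valued process $(\Gamma_t)$ such that
$I_r(\kappa):=\E\int_0^T\!\int_A|\al|^r\,\Gamma_t(d\al)dt$ is finite for $r=p'$;
\item a marked point process $N(dt,d\al)$ on $(0,T]\times A$ with compensator
$\lambda(t)\Gamma_t(d\al)dt$.
\end{enumerate}
We write $\widetilde N$ for $N$ minus its compensator.
\end{definition}

For $\gamma\in\cP^p(A)$, consider the nonnegative symmetric square root
\[
\Sigma(t,x,\mu,\gamma)=\Big(\int_A\sigma\sigma^\top(t,x,\mu,\al)\,\gamma(d\al)\Big)^{1/2}.
\]
It satisfies $|\Sigma|^2\le C\int\rho\,d\gamma$. By Lemma \ref{lem:root} it is Lipschitz in
$(x,\mu)$, uniformly in $(t,\gamma)$. Given a strategy $\kappa$ and a flow $\mu$, the state
equation is $X_0=\xi$ and
\begin{equation}\label{eq:state}
dX_t=\int_Ab(t,X_t,\mu_t,\al)\,\Gamma_t(d\al)dt+\Sigma(t,X_t,\mu_t,\Gamma_t)\,dW_t
+\int_A\beta(t,X_{t-},\mu_t,\al)\,\widetilde N(dt,d\al).
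\end{equation}
Almost surely $N$ has finitely many atoms, and between two of them \eqref{eq:state} is an
It\^o equation with random coefficients that are uniformly Lipschitz in $x$. So it has a
unique solution $X^{\kappa,\mu}$. We denote by $P^{\kappa,\mu}$ the law of
$(\Gamma_t(d\al)dt,X^{\kappa,\mu})$ on $\Omega$, and we write
$J(\mu,\kappa)=J(\mu,P^{\kappa,\mu})$.

The next lemma is our counterpart of \cite[Lemma 2.1]{BCD}. It uses three textbook facts
about a c\`adl\`ag adapted process $X$ in $\R^d$ with jump measure $\pi$. An
\emph{extension} of a filtered space is understood as in \cite[Definition II.7.1]{IW}. In
particular, it preserves martingales.
\begin{enumerate}[(F1)]
\item \cite[Theorems II.2.42 and II.2.34]{JS} Let $B_t$, $S_t$ and $K_t$ be a predictable
vector, matrix and measure on $\R^d\setminus\{0\}$, such that
$|B_t|+|S_t|^2+\int(1+|y|)K_t(dy)$ is a.s.\ integrable on $[0,T]$. Suppose that
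\[
\qquad\phi(X_t)-\int_0^t\Big[B_s\cdot D\phi+\tfrac12\tr(S_sS_s^\top D^2\phi)
+\int\big(\phi(\cdot+y)-\phi-y\cdot D\phi\big)K_s(dy)\Big](X_s)\,ds
\]
is a local martingale for every $\phi(x)=e^{iu\cdot x}$, $u\in\R^d$. Then $\pi$ has
compensator $K_t(dy)dt$ and
$dX_t=B_t\,dt+dX^c_t+\int y\,(\pi(dt,dy)-K_t(dy)dt)$, where $X^c$ is a continuous local
martingale with $d\langle X^c\rangle_t=S_tS_t^\top dt$.
\item \cite[Theorem II.7.1$'$]{IW} In this situation, $dX^c_t=S_t\,dW_t$ for a Brownian
motion $W$ on an extension.
\item \cite[Theorem II.7.4]{IW} Suppose also that $K_t$ is the restriction to
$\R^d\setminus\{0\}$ of the image of a finite measure $\zeta$ on a Polish space under a
predictable map $z\mapsto\theta_t(z)$. Then an extension carries a Poisson random measure
$\Pi$ of its filtration, with intensity $dt\,\zeta(dz)$, such that $\pi$ is the image under
$(t,z)\mapsto(t,\theta_t(z))$ of the restriction of $\Pi$ to $\{\theta\ne0\}$.
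\end{enumerate}

\begin{lemma}\label{lem:rep}
Let $\mu$ be a flow. As $\kappa$ ranges over all strategies, the laws $P^{\kappa,\mu}$ are
exactly the $Q\in\cR(\mu)$ with $I_{p'}(Q)<\infty$.
\end{lemma}

\begin{proof}
The moment bound \eqref{eq:moment} gives $P^{\kappa,\mu}\in\cP^p(\Omega)$. By It\^o's
formula, $\cM^{\mu,\phi}$ evaluated along the solution of \eqref{eq:state} is a local
martingale. Its supremum is integrable by \eqref{eq:L}, so it is a martingale, and it
remains one in the smaller filtration of $(\Gamma,X)$. Hence $P^{\kappa,\mu}\in\cR(\mu)$.

Conversely, let $Q\in\cR(\mu)$ with $I_{p'}(Q)<\infty$, and work on $(\Omega,Q)$ with the
usual augmentation of $(\cF_t)$. Let $\Gamma_t$ be the weak limit of
$n\,\Gamma((t-\frac1n,t]\times\cdot)$ if this limit exists in $\cP(A)$ and has a finite
$p'$-th moment, and let $\Gamma_t=\delta_{\al_0}$ otherwise. This process is predictable,
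and $\Gamma=\Gamma_t(d\al)dt$ a.s.\ by Lebesgue's differentiation theorem. By
\cite[Lemma 3.22]{Ka} there is a predictable $A$-valued map $a_t(u)$, $u\in[0,1]$, that
sends Lebesgue measure to $\Gamma_t$. Let $\zeta$ be Lebesgue measure on
$[0,c]\times[0,1]$, and put
\[
B_t=\int_Ab(t,X_{t-},\mu_t,\al)\Gamma_t(d\al),\quad S_t=\Sigma(t,X_{t-},\mu_t,\Gamma_t),\quad
\theta_t(v,u)=\mathbf 1_{\{v<\lambda(t)\}}\,\beta(t,X_{t-},\mu_t,a_t(u)).
\]
Define $K_t$ from $\zeta$ and $\theta_t$ as in (F3). The process in (F1) is then
$\cM^{\mu,\phi}$. It is a martingale also for $\phi(x)=e^{iu\cdot x}$: multiply $\phi$ by
$\eta(x/k)$, where $\eta\in C_0^\infty$ equals $1$ near $0$, and let $k\to\infty$, using
\eqref{eq:L} and dominated convergence.

Now (F1)--(F3) provide $W$ and $\Pi$ on an extension. Let $N$ be the image under
$(t,v,u)\mapsto(t,a_t(u))$ of the restriction of $\Pi$ to $\{v<\lambda(t)\}$. Its
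compensator is $\lambda(t)\Gamma_t(d\al)dt$, and the decomposition of $X$ in (F1) becomes
\eqref{eq:state}. So $\kappa=(X_0,W,\Gamma,N)$ is a strategy with $Q=P^{\kappa,\mu}$.
\end{proof}

\section{Existence of an equilibrium among finitely many strategies}\label{sec:finite}

In this section the players may only choose from a finite list. The strategies in the list
need not be defined on the same probability space.

\begin{theorem}\label{thm:finite}
For any strategies $\kappa_0,\dots,\kappa_n$ there is a consistent law $P$ such that
\[
J(\mu^P,P)\le J(\mu^P,\kappa_i),\qquad i=0,\dots,n.
\]
\end{theorem}

\begin{proof}
Let $\Delta$ be the simplex of probability vectors $w=(w_0,\dots,w_n)$. We think of $w_i$
as the fraction of the population that plays $\kappa_i$.\medskip

\emph{Step 1: each $w\in\Delta$ determines a flow $\mu^w$, continuously in $w$.}
For a flow $\mu$, let $\Phi_w(\mu)$ be the flow of time marginals of the mixture
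$\sum_iw_iP^{\kappa_i,\mu}$. For $\ell>0$, the flows form a complete metric space under
\[
d(\mu,\nu)=\sup_{t\le T}e^{-\ell t}\,\cW_p(\mu_t,\nu_t).
\]
Couple the two mixtures term by term. Jensen's inequality and the stability estimate
\eqref{eq:stab} give
\[
\cW_p(\Phi_w(\mu)_t,\Phi_w(\nu)_t)^{2p}
\le\sum_iw_i\,\E|X^{\kappa_i,\mu}_t-X^{\kappa_i,\nu}_t|^{2p}
\le C\int_0^t\cW_p(\mu_s,\nu_s)^{2p}ds
\le\frac{C e^{2p\ell t}}{2p\ell}\,d(\mu,\nu)^{2p}.
\]
Fix $\ell$ so large that every $\Phi_w$ is a contraction with constant $1/2$, and let
$\mu^w$ be its fixed point. Leaving in place the mass common to two mixtures, we also get
\[
\cW_p(\Phi_w(\mu)_t,\Phi_{w'}(\mu)_t)^p
\le2^{p-1}\sum_i|w_i-w_i'|\,\E(|X^{\kappa_i,\mu}|_T^*)^p .
\]
Therefore $d(\mu^w,\mu^{w'})\le2\,d(\Phi_w(\mu^w),\Phi_{w'}(\mu^w))\to0$ as $w'\to w$.
\medskip

\emph{Step 2: choice of $w$.}
The functions $j_i(w)=J(\mu^w,\kappa_i)$ are continuous by Step 1 and Lemma
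\ref{lem:cost}. Put $\bar\jmath(w)=\sum_iw_ij_i(w)$ and
$e_i(w)=(\bar\jmath(w)-j_i(w))^+$. By Brouwer's theorem, the map
\[
\Delta\ni w\mapsto\Big(\frac{w_i+e_i(w)}{1+\sum_ke_k(w)}\Big)_{0\le i\le n}\in\Delta
\]
has a fixed point $w$. It satisfies $e_i(w)=w_i\sum_ke_k(w)$ for all $i$. Since
$\bar\jmath(w)$ is an average, some $i$ has $w_i>0$ and $j_i(w)\ge\bar\jmath(w)$. For this
$i$ we have $e_i(w)=0$, so $\sum_ke_k(w)=0$. In other words, $\bar\jmath(w)\le j_k(w)$ for
all $k$.

Take $P=\sum_iw_iP^{\kappa_i,\mu^w}$. Then $P\in\cR(\mu^w)$ by Lemma \ref{lem:rep} and
convexity, $I_{p'}(P)<\infty$, and $\mu^P=\Phi_w(\mu^w)=\mu^w$. So $P$ is consistent, and
its cost is $\bar\jmath(w)$.
\end{proof}

\section{Existence of a relaxed MFG solution in the general case}\label{sec:general}

We can now prove the main theorem. It contains both \cite[Theorem 4.1]{BCD} and its
bounded version \cite[Theorem 3.1]{BCD}.

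\begin{theorem}\label{thm:main}
If Assumption A holds, the game has a relaxed MFG solution.
\end{theorem}

\begin{proof}
Let $\kappa_0$ be a strategy with $\Gamma_t\equiv\delta_{\al_0}$, built from independent
$\xi$, $W$ and a Poisson process of intensity $\lambda$. For every strategy $\kappa$ define
\[
\cK(\kappa)=\big\{P\text{ consistent}:\ J(\mu^P,P)\le J(\mu^P,\kappa_0)\text{ and }
J(\mu^P,P)\le J(\mu^P,\kappa)\big\}.
\]
These are subsets of the space of laws on $\Omega$, which carries the metrizable topology
of weak convergence.\medskip

\emph{Step 1: $I_{p'}$ is bounded on $\cK(\kappa)$.}
Let $P\in\cK(\kappa)$ and put $M=\E^P(|X|_T^*)^p$, so that $|\mu^P_t|^p\le M$ for all $t$.
By (A.5), and by \eqref{eq:moment} applied to $\kappa_0$,
\[
c_0I_{p'}(P)-C(1+M)\le J(\mu^P,P)\le J(\mu^P,\kappa_0)\le C(1+M).
\]
Lemma \ref{lem:consistent} and H\"older's inequality give
$M\le C(1+I_p(P))\le C(1+I_{p'}(P)^{p/p'})$. Hence
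$I_{p'}(P)\le C(1+I_{p'}(P)^{p/p'})$, with $C$ independent of $P$. As $I_{p'}(P)$ is finite
and $p<p'$, the claim follows.\medskip

\emph{Step 2: $\cK(\kappa)$ is compact.}
Let $(P_n)$ be a sequence in $\cK(\kappa)$. By Step 1 and Proposition \ref{prop:compact},
a subsequence converges to a consistent law $P$, and along it $\mu^{P_n}\to\mu^P$ and
\[
J(\mu^P,P)\le\liminf_nJ(\mu^{P_n},P_n)\le\lim_nJ(\mu^{P_n},\kappa)=J(\mu^P,\kappa).
\]
The last equality is Lemma \ref{lem:cost}. The same holds with $\kappa_0$ in place of
$\kappa$, so $P\in\cK(\kappa)$.\medskip

\emph{Step 3: the sets $\cK(\kappa)$ have a common point, which is a solution.}
Theorem \ref{thm:finite}, applied to $\kappa_0,\kappa_1,\dots,\kappa_n$, shows that every
finite intersection $\cK(\kappa_1)\cap\dots\cap\cK(\kappa_n)$ is nonempty. By compactness,
some $P$ belongs to all the sets $\cK(\kappa)$. In particular $P\in\cR(\mu^P)$.

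Let $Q\in\cR(\mu^P)$. If $I_{p'}(Q)=\infty$, then $J(\mu^P,Q)=+\infty$. Otherwise
$Q=P^{\kappa,\mu^P}$ for some strategy $\kappa$ by Lemma \ref{lem:rep}, and
$P\in\cK(\kappa)$ gives $J(\mu^P,P)\le J(\mu^P,Q)$.
\end{proof}

\section{Conclusions}
Restricting the strategies, rather than truncating the data, leaves the dynamics and the
costs unchanged throughout the proof. The fixed point problem for the equilibrium becomes
finite-dimensional, competitors never have to be approximated, and the martingale problem
is passed to the limit only once. We have used the Lipschitz dependence of $b,\sigma,\beta$
on the measure, which is assumed in \cite{BCD}. So we do not recover the theorems of
\cite{La,LYZ}, which in their settings need only continuity in the measure. We have also
left aside the separate question of turning a relaxed solution into a Markovian one
\cite[Section 5]{BCD}.

\appendix

\section{Auxiliary results for the existence proof}

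\subsection{The averaged volatility}
The following is the Araki--Yamagami inequality in our setting. We include the standard
spectral proof (cf.\ \cite[Section VII.5]{Bh}).

\begin{lemma}\label{lem:root}
$|\Sigma(t,x,\mu,\gamma)-\Sigma(t,y,\nu,\gamma)|\le\sqrt2\,c\,(|x-y|+\cW_p(\mu,\nu))$.
\end{lemma}

\begin{proof}
The rows of $\sigma(t,x,\mu,\cdot)$ and $\sigma(t,y,\nu,\cdot)$ span a finite-dimensional
subspace of $L^2(\gamma;\R^m)$. Their coordinates in an orthonormal basis of this subspace
form matrices $S_1,S_2$ with $d$ rows. The two values of $\Sigma$ are
$(S_kS_k^\top)^{1/2}$, $k=1,2$, and $|S_1-S_2|\le c(|x-y|+\cW_p(\mu,\nu))$ by (A.4).

The matrix $M_k=\left(\begin{smallmatrix}0&S_k\\S_k^\top&0\end{smallmatrix}\right)$ is
symmetric, and $(S_kS_k^\top)^{1/2}$ is the upper left block of $(M_k^2)^{1/2}$. Let
$(u_i)$ and $(v_j)$ be orthonormal eigenbases of $M_1$ and $M_2$, with eigenvalues $(r_i)$
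and $(s_j)$. Then
\[
|(M_1^2)^{1/2}-(M_2^2)^{1/2}|^2=\sum_{i,j}(|r_i|-|s_j|)^2(u_i\cdot v_j)^2
\le\sum_{i,j}(r_i-s_j)^2(u_i\cdot v_j)^2=|M_1-M_2|^2=2|S_1-S_2|^2.\qedhere
\]
\end{proof}

\subsection{Moment and stability estimates}
On the space of a strategy, let
\[
dZ_t=\int_AB_t(\al)\Gamma_t(d\al)dt+S_t\,dW_t+\int_AH_t(\al)\widetilde N(dt,d\al),
\qquad Z_0=0,
\]
with predictable integrands. For every $r\ge1$,
\begin{equation}\label{eq:basic}
\E(|Z|_t^*)^r\le C\,\E\Big[\int_0^t\!\!\int_A(|B_s|^r+|H_s|^r)\,\Gamma_s(d\al)ds
+\Big(\int_0^t|S_s|^2ds\Big)^{r/2}\Big],
\end{equation}
where $C$ depends only on $r,c,d,T$. Indeed, Jensen's inequality handles the drift and the
compensator, and the Burkholder--Davis--Gundy inequality handles the Brownian integral. It
remains to bound $U_t=\int_{(0,t]\times A}|H|\,dN$, for which
\[
\E U_t^r=\E\int_0^t\!\!\int_A\big((U_{s-}+|H_s|)^r-U_{s-}^r\big)\lambda(s)\Gamma_s(d\al)ds
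\le2^rc\int_0^t\E\Big[U_s^r+\int_A|H_s|^r\,d\Gamma_s\Big]ds .
\]
Replace $|H|$ by $|H|\wedge k$, set to $0$ after the $k$-th atom of $N$, so that $U$ is
bounded. Gronwall's lemma and monotone convergence as $k\to\infty$ then give
\eqref{eq:basic}.

\begin{lemma}\label{lem:est}
Let $r\in[p,p']$. There is a constant $C$ such that, for all strategies $\kappa$, flows
$\mu,\nu$ and $t\le T$,
\begin{align}
\E(|X^{\kappa,\mu}|_t^*)^r&\le C\Big(1+I_r(\kappa)+\int_0^t|\mu_s|^r\,ds\Big),
\label{eq:moment}\\
\E(|X^{\kappa,\mu}-X^{\kappa,\nu}|_t^*)^{2p}&\le C\int_0^t\cW_p(\mu_s,\nu_s)^{2p}\,ds .
\label{eq:stab}
\end{align}
\end{lemma}

\begin{proof}
Let $X=X^{\kappa,\mu}$ and apply \eqref{eq:basic} to $X-\xi$. By (A.1), (A.4), the bound
$|\Sigma|^2\le C\int\rho\,d\Gamma_s$ and the inequality $y^{r/2}\le1+y^r$,
\[
\E(|X|_t^*)^r\le C\Big(1+I_r(\kappa)+\int_0^t\big(|\mu_s|^r+\E|X_s|^r\big)ds\Big).
\]
Next apply \eqref{eq:basic}, with exponent $2p\ge2$, to $Y=X^{\kappa,\mu}-X^{\kappa,\nu}$.
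By (A.4) and Lemma \ref{lem:root}, all three integrands are bounded by
$C(|Y_{s-}|+\cW_p(\mu_s,\nu_s))$. Hence
\[
\E(|Y|_t^*)^{2p}\le C\int_0^t\big(\cW_p(\mu_s,\nu_s)^{2p}+\E|Y_s|^{2p}\big)ds .
\]
Both inequalities also hold when the process and the time integrals are stopped at the
first time the process leaves the ball of radius $k$, and their right-hand sides are then
finite. Apply Gronwall's lemma and let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:consistent}
For $r\in[p,p']$, every consistent law $P$ satisfies $\E^P(|X|_T^*)^r\le C(1+I_r(P))$, with
$C$ independent of $P$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:rep}, $P=P^{\kappa,\mu^P}$ for some $\kappa$. So
$\varphi(t)=\E^P(|X|_t^*)^r$ is finite and satisfies \eqref{eq:moment} with $\mu=\mu^P$.
Since $|\mu^P_s|^r\le\varphi(s)$, Gronwall's lemma concludes.
\end{proof}

\begin{lemma}\label{lem:cost}
If $\mu^n\to\mu$, then $J(\mu^n,\kappa)\to J(\mu,\kappa)$ for every strategy $\kappa$.
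\end{lemma}

\begin{proof}
By \eqref{eq:stab}, $Y_n=|X^{\kappa,\mu^n}-X^{\kappa,\mu}|_T^*$ tends to $0$ in $L^{2p}$.
So $f(t,X^{\kappa,\mu^n}_t,\mu^n_t,\al)$ converges to $f(t,X^{\kappa,\mu}_t,\mu_t,\al)$ in
measure, for the finite measure $\mathbb P(d\omega)\Gamma_t(d\al)dt$, where $\mathbb P$ is
the probability of the strategy. These functions are uniformly integrable, being bounded by
a multiple of $1+(|X^{\kappa,\mu}|_T^*)^p+Y_n^p+|\al|^{p'}$. Hence their integrals converge.
The terminal cost is treated in the same way.
\end{proof}

\subsection{Compactness of consistent laws}
We use Aldous's criterion \cite[Theorem 1]{Al}. It states that c\`adl\`ag processes $X^n$
are tight in $\cD$ if the variables $|X^n|_T^*$ are tight and
$X^n_{(\tau_n+\delta_n)\wedge T}-X^n_{\tau_n}\to0$ in probability, for all stopping times
$\tau_n\le T$ and all constants $\delta_n\downarrow0$.

\begin{proposition}\label{prop:compact}
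Let $P_n$ be consistent laws with $\sup_nI_{p'}(P_n)<\infty$. Along a subsequence, $P_n$
converges weakly to a consistent law $P$, $\mu^{P_n}\to\mu^P$, and
$J(\mu^P,P)\le\liminf_nJ(\mu^{P_n},P_n)$.
\end{proposition}

\begin{proof}
Write $\mu^n=\mu^{P_n}$. By Lemma \ref{lem:consistent},
\begin{equation}\label{eq:unif}
\sup_n\E^{P_n}\Big[(|X|_T^*)^{p'}+\int\rho(X_t,\mu^n_t,\al)^{p'}\,\Gamma(dt,d\al)\Big]<\infty .
\end{equation}

\emph{Step 1: a convergent subsequence.}
Since $p'>p$, the sets $\{\Gamma:\int|\al|^{p'}d\Gamma\le k\}$ are compact in $\V$. So the
laws of $\Gamma$ are tight by Markov's inequality. Represent $P_n$ by a strategy (Lemma
\ref{lem:rep}), and apply \eqref{eq:basic} with $r=1$ to the coefficients multiplied by
$\mathbf 1_{(\tau,\tau+\delta]}$, where $\tau\le T$ is a stopping time. This gives
\[
\E|X_{(\tau+\delta)\wedge T}-X_\tau|\le C(\varepsilon+\varepsilon^{1/2}),\qquad
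\varepsilon=\E\int\mathbf 1_{(\tau,\tau+\delta]}(t)\,\rho\;\Gamma(dt,d\al)
\le C\delta^{1-1/p'},
\]
by H\"older's inequality and \eqref{eq:unif}. Thus the laws of $X$ are tight as well. Pass
to a subsequence with weak limit $P$. By Skorokhod's representation theorem, take
$(\Gamma^n,X^n)$ of law $P_n$ converging a.s.\ to $(\Gamma,X)$ of law $P$. By Fatou's
lemma, $I_{p'}(P)$ and $\E(|X|_T^*)^{p'}$ are finite. Put $\mu=\mu^P$.

Let $G$ consist of $0$, $T$ and the times at which $X$ is a.s.\ continuous. Its complement
in $[0,T]$ is at most countable. For $t\in G$ we have $X^n_t\to X_t$ a.s., and also in
$L^p$ by \eqref{eq:unif}. Hence $\mu^n\to\mu$ and $\mu_0=\chi$.\medskip

\emph{Step 2: lower semicontinuity of integrals.}
Let $F(t,x,\nu,\al)$ be Borel and continuous in $(x,\nu,\al)$, with $F\ge-C_F\rho^p$ for
some $C_F\ge1$. Write
\[
\langle F\rangle_n=\int F(t,X^n_t,\mu^n_t,\al)\,\Gamma^n(dt,d\al),\qquad
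\langle F\rangle=\int F(t,X_t,\mu_t,\al)\,\Gamma(dt,d\al).
\]
We claim that, for $[0,1]$-valued random variables $h_n$ converging a.s.\ to $h$,
\begin{equation}\label{eq:lsc}
\E[h\langle F\rangle]\le\liminf_n\E[h_n\langle F\rangle_n].
\end{equation}
Put $F_k=\min(1,(k+1-|\al|)^+)\,\max(-k,\min(F,k))$, and fix an outcome at which
$(\Gamma^n,X^n)$ converges. Then $(X^n_t,\mu^n_t)\to(X_t,\mu_t)$ for a.e.\ $t$. By
dominated convergence, the maps $t\mapsto F_k(t,X^n_t,\mu^n_t,\cdot)$ converge to
$t\mapsto F_k(t,X_t,\mu_t,\cdot)$ in $L^1([0,T];C_0(A))$, where $C_0(A)$ is the space of
continuous functions vanishing at infinity. On this $L^1$ space the functionals
$\psi\mapsto\int\psi\,d\Gamma^n$ have norm at most $1$, because the time marginal of
$\Gamma^n$ is Lebesgue measure. They converge to $\int\psi\,d\Gamma$ for continuous $\psi$,
hence for all $\psi$ by density. It follows that
$\langle F_k\rangle_n\to\langle F_k\rangle$ a.s., and these variables are bounded by $kT$.

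Now $F\ge F_k-C_F\rho^p\,\mathbf 1_{\{C_F\rho^p>k\}}$. So \eqref{eq:unif} gives
\[
\liminf_n\E[h_n\langle F\rangle_n]\ge\E[h\langle F_k\rangle]-Ck^{1-p'/p}.
\]
Since $F_k\to F$ and $F_k\ge-C_F\rho^p$, Fatou's lemma yields \eqref{eq:lsc} as
$k\to\infty$.\medskip

\emph{Step 3: the limit is consistent and its cost is at most the lower limit.}
Let $\phi\in C_0^\infty(\R^d)$ and let $s<t$ be in $G$. Let $h$ be a continuous
$[0,1]$-valued function of finitely many variables $X_u$ and $\int\psi\,d\Gamma$, where
$u\in G\cap[0,s]$ and $\psi$ is bounded, continuous and zero after time $s$. Let $h_n$ be
the same function of $(\Gamma^n,X^n)$, so that $h_n\to h$ a.s. As $P_n\in\cR(\mu^n)$,
\[
\E\big[h_n(\phi(X^n_t)-\phi(X^n_s))\big]=\E\big[h_n\langle\mathbf 1_{(s,t]}L\phi\rangle_n\big].
\]
By \eqref{eq:L}, we may apply \eqref{eq:lsc} to both functions
$\pm\mathbf 1_{(s,t]}L\phi$. Passing to the limit gives
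$\E[h(\cM^{\mu,\phi}_t-\cM^{\mu,\phi}_s)]=0$. Such functions $h$ are closed under products
and generate $\cF_s$. Taking $t=T$, we obtain
$\cM^{\mu,\phi}_s=\E^P[\cM^{\mu,\phi}_T\mid\cF_s]$ for $s\in G$. The process
$\cM^{\mu,\phi}$ is right-continuous with integrable supremum, so this identity extends to
all $s$. Hence $P\in\cR(\mu)$, and $P$ is consistent.

Finally, \eqref{eq:lsc} with $F=f$ and $h_n=1$ bounds the running cost. The terminal costs
$g(X^n_T,\mu^n_T)$ converge a.s.\ to $g(X_T,\mu_T)$ and are bounded in $L^{p'/p}$, so their
expectations converge. Therefore $J(\mu,P)\le\liminf_nJ(\mu^n,P_n)$.
\end{proof}

\end{document}
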